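\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{On the giant strongly connected component of inhomogeneous random digraphs: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Cao and Olvera-Cravioto asserts that the largest strongly connected component of an inhomogeneous random digraph with irreducible kernel $\kappa$ contains an asymptotic fraction $\rho(\kappa)$ of the vertices, where $\rho(\kappa)$ is the probability that two branching processes both survive. We show that this is false in the stated generality, and we give a short proof of it for every kernel for which it is valid. These are the kernels with $\rho(\kappa\wedge M)\to\rho(\kappa)$ as $M\to\infty$, and they include all square-integrable and all rank-1 kernels. For the remaining kernels we prove the upper bound and the best possible lower bound. The proof uses no finite-type approximation, no coupling of the graph with a tree, and no sprinkling.
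\end{abstract}

\section{Introduction}

Real networks are often directed, and their degrees are often far from homogeneous. A convenient way to model both features is to give each vertex a type and to insert arcs independently, with probabilities determined by a kernel $\kappa$ on the type space. Bollob\'as, Janson and Riordan \cite{BJR} developed the undirected theory of such models. Its directed counterpart was studied by Bloznelis, G\"otze and Jaworski \cite{BGJ} for finitely many types, and by Cao and Olvera-Cravioto \cite{CO} in general. The main result of \cite{CO}, Theorem~3.9, says that the proportion of vertices in the largest strongly connected component converges to a survival probability $\rho(\kappa)$, and relates the positivity of $\rho(\kappa)$ to a spectral radius.\footnote{All statements about \cite{CO} refer to the arXiv version of December 2017.}

Our purpose is to give a simpler proof of that theorem. It cannot be proved exactly as written, for two reasons. The first is minor: one hypothesis has to be stated in the form in which \cite{CO} uses it (Remark~\ref{R.phi}). The second is substantial. For an unbounded kernel, the branching processes may survive by drifting through rarer and rarer types, while the graph has hardly any cycles (Proposition~\ref{P.counter}). Theorem~\ref{T.main} recovers all the conclusions of \cite[Theorem~3.9]{CO} under a truncation condition on $\kappa$, and shows that no weaker condition on the kernel gives the asserted limit.

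The proof has three steps, all carried out on the graph itself. Correlation inequalities bound the number of vertices that lie on cycles, which gives the upper bound. A single supermartingale takes the exploration from one vertex all the way to linear size. Finally, the Cauchy--Schwarz inequality shows that an out-component and an in-component of linear size must meet. No earlier result on giant components enters the proof.

Section~\ref{S.model} describes the model. Section~\ref{S.results} states the results and compares them with earlier work, and Section~\ref{S.proofs} contains the proofs.

\section{The Model}\label{S.model}

We keep the setting and the sign conventions of \cite{CO}. The vertices in $V_n=\{1,\dots,n\}$ have types $X_1,\dots,X_n$ in a separable metric space $\cS$. The types may be random and may depend on $n$. Given the types, the digraph $G_n=G_n(\kappa(1+\varphi_n))$ contains each arc $(i,j)$ independently, with probability
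\[
p_{ij}=\frac{\kappa(X_i,X_j)\,(1+\varphi_n(X_i,X_j))}{n}\wedge 1\quad (i\ne j),\qquad p_{ii}=0 .
\]
Here the \emph{kernel} $\kappa:\cS^2\to[0,\infty)$ is measurable, and the perturbation $\varphi_n>-1$ may depend on the whole type sequence.

\begin{example}\label{E.models}
A constant kernel with $\varphi_n=0$ gives the directed Erd\H os--R\'enyi graph. For types $(X_i^+,X_i^-)\in[0,\infty)^2$, let $l_n=\sum_i(X_i^++X_i^-)$ and $t_{ij}=X_i^-X_j^+/l_n$, and suppose that $l_n/n\to\theta>0$ in probability. The choices $p_{ij}=t_{ij}\wedge1$, $t_{ij}/(1+t_{ij})$ and $1-e^{-t_{ij}}$ give the directed Chung--Lu, generalized and Norros--Reittu graphs. All three have the rank-1 kernel $\kappa(x,y)=x^-y^+/\theta$.
\end{example}

\section{Main Results}\label{S.results}

Let $\mu_n$ be the empirical distribution of $X_1,\dots,X_n$. Let $\xi,\xi'$ be uniform on $V_n$, independent of each other and of the types.

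\begin{assum}\label{A}
There is a Borel probability measure $\mu$ on $\cS$ such that:
\begin{enumerate}
\item $\mu_n(A)\xrightarrow{P}\mu(A)$ for each $\mu$-continuity set $A$;
\item $\kappa$ is continuous at $\mu\times\mu$-almost every point;
\item $\varphi_n(X_\xi,X_{\xi'})\xrightarrow{P}0$;
\item $n^{-1}E\big[\sum_{i,j}p_{ij}\big]\to\iint\kappa\,d\mu\,d\mu<\infty$.
\end{enumerate}
\end{assum}

\begin{remark}\label{R.phi}
Conditions (a), (b) and (d) are part of \cite[Assumption~3.1]{CO}. In place of (c), that assumption asks that $\varphi_n$ be continuous and tend to zero pointwise, and (c) is inferred from this in the proof of \cite[Lemma~4.1]{CO}. Condition (c) does hold in Example~\ref{E.models}, where $t_{\xi\xi'}\xrightarrow{P}0$. In general, however, pointwise convergence implies neither (c) nor the theorem.

Indeed, take $\cS=[0,1]$, $\mu=\delta_0$ and $\kappa\equiv1$, a critical kernel. Give $\lfloor n/2\rfloor$ vertices the type $1/n$ and the others the type $2/n$. Let $\varphi_n\ge-1/2$ be continuous, vanish outside $(0,3/n)^2$, and equal $3/2$ at $(1/n,1/n)$ and $-1/2$ at the other three pairs of types. Then \cite[Assumption~3.1]{CO} holds. But the first half of the vertices spans a directed Erd\H os--R\'enyi graph of asymptotic mean degree $5/4$, which has a giant strongly connected component \cite{Karp}.
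\end{remark}

\subsection{Phase transition for the largest strongly connected component}

Write $\cC_1(G)$ for the largest number of vertices in a strongly connected component of $G$. For constant kernels its asymptotics go back to Karp \cite{Karp} and \L uczak \cite{Luczak}. The finite-type theorem of \cite{BGJ} is proved by coupling explorations with branching processes and then sprinkling in several rounds. The proof in \cite{CO} takes that theorem as its input for the lower bound, after constructing quasi-irreducible finite-type approximations of $\kappa$. Its upper bound rests on a quantitative coupling with a double tree. More recently, van der Hofstad and Pandey \cite{HP} reduced results of this kind to local convergence together with the condition that most pairs of vertices with large in- and out-components communicate. That condition has to be verified for each model.

Our lower bound also ends by counting pairs, as in \cite{Karp,BGJ,HP}, and it borrows three other ideas. Viewing the matrix $(np_{ij})$ as a step kernel, and using irreducibility to find many short paths between large sets, follows \cite{BBCR,BJRcut}. The supermartingale in Lemma~\ref{L.growth} is a version of the classical extinction martingale of a branching process. Lemma~\ref{L.meet} is in the spirit of Alon, Benjamini and Stacey \cite{ABS}, who obtain uniqueness of the giant component on expanders from a square-root bound on pivotal edges. We apply such a bound to whole paths.

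\begin{defn}
A kernel $\kappa$ is \emph{irreducible} if $\mu(A)\in\{0,1\}$ whenever $A$ is measurable and $\kappa=0$ a.e.\ on $A\times A^c$.
\end{defn}

Define the operators
\[
T_\kappa^-f(x)=\int\kappa(x,y)f(y)\,\mu(dy),\qquad T_\kappa^+f(x)=\int\kappa(y,x)f(y)\,\mu(dy).
\]
Let $r(\cdot)$ denote the spectral radius on $L^2(\mu)$, taken to be $\infty$ for an unbounded operator. The two operators are adjoint, so $r(T_\kappa^+)=r(T_\kappa^-)$.

Consider the branching process in which the children of an individual of type $x$ form a Poisson process with intensity $\kappa(x,y)\mu(dy)$. Let $\rho_-(\kappa;x)$ be the probability that its total population is infinite when the root has type $x$. Define $\rho_+(\kappa;x)$ in the same way from the intensity $\kappa(y,x)\mu(dy)$, and set
\[
\rho(\kappa)=\int\rho_+(\kappa;x)\rho_-(\kappa;x)\,\mu(dx),\qquad
\rho_*(\kappa)=\lim_{M\to\infty}\rho(\kappa\wedge M).
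\]
The limit is increasing, and $\rho_*(\kappa)\le\rho(\kappa)$.

\begin{theo}\label{T.main}
Let Assumption~\ref{A} hold, with $\kappa$ irreducible.
\begin{enumerate}
\item For every $\epsilon>0$,
\[
P\left(\rho_*(\kappa)-\epsilon\le \frac{\cC_1(G_n)}{n}\le\rho(\kappa)+\epsilon\right)\to1 .
\]
In particular, $\cC_1(G_n)/n\xrightarrow{P}\rho(\kappa)$ provided that
\begin{equation}\label{eq:trunc}
\rho_*(\kappa)=\rho(\kappa).
\end{equation}
Every $\kappa\in L^2(\mu\times\mu)$ satisfies \eqref{eq:trunc}.
\item $\rho_*(\kappa)>0$ if and only if $r(T^\pm_{\kappa\wedge M})>1$ for some $M$. Hence $\rho_*(\kappa)>0$ implies $r(T_\kappa^\pm)>1$. Also, $\rho(\kappa)\ge\rho_*(\kappa)>0$ whenever some bounded kernel $\tilde\kappa\le\kappa$ a.e.\ has $r(T_{\tilde\kappa}^\pm)>1$.
\item With the same types and kernel, there are perturbations $\varphi_n'$ satisfying Assumption~\ref{A} for which $\cC_1(G_n(\kappa(1+\varphi_n')))/n\xrightarrow{P}\rho_*(\kappa)$.
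\end{enumerate}
\end{theo}

Under \eqref{eq:trunc}, parts (a) and (b) contain every conclusion of \cite[Theorem~3.9]{CO}, since the regular finitary kernels $\tilde\kappa$ appearing there are bounded. Part (c) shows that \eqref{eq:trunc} is necessary for the limit to be $\rho(\kappa)$ for all admissible perturbations. The condition can fail, and the theorem of \cite{CO} can then be false even without a perturbation.

\begin{prop}\label{P.counter}
There are deterministic types in $\cS=\mathbb Z$ and an irreducible kernel $\kappa$ such that, with $\varphi_n=0$, both Assumption~\ref{A} and \cite[Assumption~3.1]{CO} hold, and
\[
\rho(\kappa)>0,\qquad E[\cC_1(G_n)]=O(\sqrt n),\qquad r(T_\kappa^\pm)\le1 .
\]
\end{prop}

\begin{remark}
The step of \cite{CO} that fails is Lemma~4.16(c), which states that $\rho(\kappa_m)\to\rho(\kappa)$ whenever $\kappa_m\nearrow\kappa$. Its proof interchanges an increasing limit with a decreasing one. The statement is true for symmetric kernels \cite{BJR}. Its failure in general reflects the known difference between global and local survival for branching processes with infinitely many types \cite{HLN,Zucca}.
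\end{remark}

No correction is needed for rank-1 kernels, square-integrable or not. In particular, the phase transition stated in \cite[Proposition~3.11]{CO} holds for the models in Example~\ref{E.models}.

\begin{prop}[Rank-1 kernels]\label{P.rank1}
Let Assumption~\ref{A} hold, with $\kappa(x,y)=\kappa_-(x)\kappa_+(y)$ irreducible. Then \eqref{eq:trunc} holds, so $\cC_1(G_n)/n\xrightarrow{P}\rho(\kappa)$. Moreover, $\rho(\kappa)>0$ if and only if $\int\kappa_-\kappa_+\,d\mu>1$.
\end{prop}

\section{Proofs}\label{S.proofs}

Walks, paths and cycles are directed, and a path has distinct vertices. We write $R^-(v)$ for the set of vertices reachable from $v$, and $R^+(v)$ for the set of vertices from which $v$ is reachable. Both contain $v$. Reversing all arcs exchanges the two signs and preserves our hypotheses, so a statement proved for one sign holds for the other. We use four classical facts.
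\begin{itemize}
\item \emph{Harris's inequality} \cite[Chapter~2]{Grimmett}. With independent arcs, events that are all increasing, or all decreasing, occur together with probability at least the product of their probabilities.
\item \emph{The BK inequality} \cite[Chapter~2]{Grimmett}. Increasing events are witnessed by pairwise disjoint sets of arcs with probability at most the product of their probabilities.
\item \emph{Skorokhod's theorem} \cite[Theorem~6.7]{Bill}. Weakly convergent laws on a separable metric space can be realized by almost surely convergent random variables.
\item \emph{The Krein--Rutman theorem} \cite{KR}, needed only for the spectral criterion. If a compact, positivity-preserving operator on $L^2(\mu)$ has spectral radius $r>0$, then $r$ is an eigenvalue with a nonnegative eigenfunction.
\end{itemize}

\subsection{Preliminaries}

We first fix the types and place all the graphs on one space.

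\begin{lemma}\label{L.setting}
Every subsequence has a further subsequence along which the following holds for almost every realization of the types. There is a probability space $(\Omega,\nu)$, with a map $X:\Omega\to\cS$ of law $\mu$ and uniformly distributed maps $\iota_n:\Omega\to V_n$, such that
\begin{equation}\label{eq:L1}
\kappa_n(\omega,\omega'):=n\,p_{\iota_n(\omega)\iota_n(\omega')}\longrightarrow\kappa(X(\omega),X(\omega'))\quad\text{in }L^1(\nu\times\nu).
\end{equation}
\end{lemma}

\begin{proof}
Take a countable base of $\cS$ that consists of $\mu$-continuity sets and is closed under finite unions. By Assumption~\ref{A}(a) and (c), along a subsequence we have almost surely that $\mu_n(A)\to\mu(A)$ for all $A$ in the base, and that $n^{-2}\sum_{i,j}(|\varphi_n(X_i,X_j)|\wedge1)\to0$. Fix such a realization. Each open set $U$ is an increasing union of sets in the base, so $\liminf\mu_n(U)\ge\mu(U)$. Thus $\mu_n\to\mu$ weakly.

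Skorokhod's theorem gives $Y_n\to X$ a.e., with laws $\mu_n$ and $\mu$. Using an additional uniform variable, choose $\iota_n$ uniformly among the vertices of type $Y_n$. By Assumption~\ref{A}(b), and because $\{\iota_n(\omega)=\iota_n(\omega')\}$ has measure $1/n$, we have $\kappa_n\to\kappa$ in measure. Hence $\iint(\kappa-\kappa_n)_+\to0$ by dominated convergence.

Put $W_n=\iint\kappa_n=n^{-1}\sum_{i,j}p_{ij}$ and $w=\iint\kappa$. We have shown that $(w-W_n)_+\to0$ almost surely, hence in mean. Assumption~\ref{A}(d) then gives $E|W_n-w|\to0$. So along a further subsequence, almost surely,
\[
\|\kappa_n-\kappa\|_1=W_n-w+2\iint(\kappa-\kappa_n)_+\to0.\qedhere
\]
\end{proof}

By the subsequence criterion and bounded convergence, it suffices to prove limits in probability for fixed types satisfying \eqref{eq:L1}. We work in this setting up to the proof of Theorem~\ref{T.main}(a), and write $\PP$ and $\EE$ for probability and expectation given the types. Functions on $\cS$ or on $V_n$ are regarded as functions on $\Omega$, through $X$ or $\iota_n$. Let $T=T_\kappa^-$, and let $T_n$ be the corresponding operator with kernel $\kappa_n$. For a function $f$ on $V_n$, this means that
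\[
\int f=\frac1n\sum_if(i),\qquad T_nf(i)=\sum_jp_{ij}f(j).
\]
For $0\le f_n\le1$ we have $\|T_nf_n-Tf\|_1\le\|\kappa_n-\kappa\|_1+\|T|f_n-f|\|_1$. Dominated convergence therefore gives
\begin{equation}\label{eq:cont}
0\le f_n\le1,\quad f_n\to f\text{ in measure}\qquad\Longrightarrow\qquad T_nf_n\to Tf\text{ in }L^1 .
\end{equation}

Abbreviate $\rho_\pm=\rho_\pm(\kappa;\cdot)$, and let $\rho_k^\pm$ be the probability that generation $k$ of the corresponding process is nonempty. Then $\rho_0^-=1$ and $\rho_{k+1}^-=1-\exp(-T\rho_k^-)$. Since $T1<\infty$ a.e., all generations are almost surely finite for a.e.\ root type, and so $\rho_k^-\searrow\rho_-$ a.e. Let
\[
\psi(t)=-\log(1-t),\qquad 0\le t<1 .
\]
This function is strictly convex, with $\psi(0)=0$ and $\psi'\ge1$. Letting $k\to\infty$ in the recursion shows that $\rho_-<1$ and $T\rho_-=\psi(\rho_-)$ a.e. Induction on $k$ gives the comparison principle
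\begin{equation}\label{eq:compare}
0\le g<1,\quad Tg\ge\psi(g)\text{ a.e.}\qquad\Longrightarrow\qquad g\le\rho_-\text{ a.e.}
\end{equation}

\subsection{The upper bound}

Let $Z_n$ be the number of vertices that lie on a cycle, so that $\cC_1(G_n)\le Z_n\vee1$.

\begin{lemma}\label{L.upper}
Under \eqref{eq:L1}, $\PP(Z_n/n>\rho(\kappa)+\epsilon)\to0$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Call $(i,j)$ \emph{heavy} if $p_{ij}>(\log n)/n$, and let $\beta_n(i)$ be the sum of $p_{ij}$ over the heavy pairs $(i,j)$. The $\kappa_n$ are uniformly integrable by \eqref{eq:L1}, so $\int\beta_n\to0$.

Let $h_k^-(i)$ be the probability that some walk of length at most $k$ starting at $i$ contains a heavy arc. A shortest such walk leaves $i$ only once, so the part after its first arc uses no arc out of $i$. By independence, $h_{k+1}^-\le\beta_n+T_nh_k^-$. Starting from $h_0^-=0$ and using \eqref{eq:cont}, we get $\int h_k^-\to0$ as $n\to\infty$, for each $k$.

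Let $u_k^-(i)$ be the probability that a path of length $k$ starts at $i$. The event that a path of length $k+1$ starts with the arc $(i,j)$ is increasing and has probability at most $p_{ij}u_k^-(j)$. By Harris's inequality and the bound $0\le e^{-t}-(1-t)\le t^2$,
\[
u_{k+1}^-(i)\le1-\prod_j\big(1-p_{ij}u_k^-(j)\big)\le1-e^{-T_nu_k^-(i)}+\sum_jp_{ij}^2 .
\]
The last sum is at most $\beta_n(i)+(\log n)^2/n$. Applying \eqref{eq:cont} to $u_k^-\vee\rho_k^-$, we find by induction that $(u_k^--\rho_k^-)_+\to0$ in measure for each $k$. Define $h_k^+$ and $u_k^+$ by reversing the arcs.

Now fix $k,m\ge1$ and distinct vertices $v_1,\dots,v_m$, called roots. If every root lies on a cycle, we can choose for each root a walk of length $k$ starting there and one ending there. At least one of the following holds for these $2m$ walks.
\begin{itemize}
\item[(i)] They are pairwise arc-disjoint paths. By the BK inequality, such paths exist with probability at most $\prod_au_k^+(v_a)u_k^-(v_a)$.
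\item[(ii)] One of them contains a heavy arc. This has probability at most $\sum_a(h_k^+(v_a)+h_k^-(v_a))$.
\item[(iii)] Their union has no heavy arc, and it either contains a cycle or has two roots in the same weak component. Since each weak component contains a root, a union with $s$ non-root vertices then has at least $s+1$ arcs. It has one of boundedly many shapes, each of which can be placed in at most $n^s$ ways. So this case has probability $O((\log n)^{2mk}/n)$.
\end{itemize}
Sum over the roots, noting that only $O(n^{m-1})$ $m$-tuples have a repeated vertex. This gives
\[
\limsup_n\EE[(Z_n/n)^m]\le\Big(\int\rho_k^+\rho_k^-\Big)^m ,
\]
and the right side tends to $\rho(\kappa)^m$ as $k\to\infty$. By Markov's inequality, the probability in the lemma has upper limit at most $(\rho(\kappa)/(\rho(\kappa)+\epsilon))^m$. Let $m\to\infty$.
\end{proof}

\subsection{The lower bound}

We begin by lowering $\rho_-$ slightly, so that the equation $T\rho_-=\psi(\rho_-)$ becomes an inequality with a uniform margin. The margin will pay for the vertices used up during an exploration.

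\begin{lemma}\label{L.margin}
Let $\kappa\in L^2(\mu\times\mu)$ and $0<\epsilon<1$. There are $M,\eta>0$ and a measurable function $g:\cS\to[0,1-\epsilon/2]$ such that $\|g-\rho_-\|_1\le\epsilon$ and
\[
T^-_{\kappa\wedge M}\,g\ge\psi(g)+\eta\qquad\text{a.e.\ on }\{g>0\}.
\]
\end{lemma}

\begin{proof}
Let $f=(1-\epsilon/2)\rho_-$ and $\sigma=Tf-\psi(f)$. Since $Tf=(1-\epsilon/2)\psi(\rho_-)$, strict convexity gives $\sigma>0$ a.e.\ on $D=\{f>0\}$. The function $q(x)=1+\|\kappa(x,\cdot)\|_2$ lies in $L^2(\mu)$. By dominated convergence we can choose $\eta\in(0,\epsilon/2]$, and then $M$, such that
\[
\|(q-\sigma/\eta)_+1_D\|_2\le\tfrac12,\qquad \|s\|_2\le\eta/2,\quad\text{where } s=T^-_{\kappa-\kappa\wedge M}1 .
\]
Put
\[
d=s+(\eta q-\sigma)_+1_D,\qquad g=(f-d)_+ .
\]
Then $\|d\|_2\le\eta$. This gives $\|g-\rho_-\|_1\le\epsilon$ and, by Cauchy--Schwarz, $Td\le\eta(q-1)$. On $\{g>0\}\subseteq D$ we have $f=g+d$ and $d\ge s+\eta q-\sigma$. Therefore, a.e.\ on this set,
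\[
T^-_{\kappa\wedge M}\,g\ge Tf-Td-s\ge\psi(f)+\sigma-\eta q+\eta-s\ge\psi(f)-d+\eta\ge\psi(g)+\eta ,
\]
where the last step uses $\psi'\ge1$.
\end{proof}

The next two lemmas concern the \emph{bounded case}, in which \eqref{eq:L1} holds and $p_{ij}\le M/n$ for a constant $M$. In that case $\kappa\le M$ a.e.

\begin{lemma}\label{L.growth}
In the bounded case, for each $0<\epsilon<1$ there are $\delta>0$ and functions $g_n^\pm:V_n\to[0,1]$ such that $\limsup_n\|g_n^\pm-\rho_\pm\|_1\le\epsilon$ and, for all large $n$,
\[
\PP(|R^\pm(v)|\ge\delta n)\ge g_n^\pm(v)\qquad\text{for every }v\in V_n .
\]
\end{lemma}

\begin{proof}
We treat the minus sign. Take $g$ and $\eta$ from Lemma~\ref{L.margin}, so that $Tg\ge\psi(g)+\eta$ a.e.\ on $\{g>0\}$. We first transfer this inequality to $V_n$. Let $f_n$ be the conditional expectation of $g(X)$ given $\iota_n$. For any bounded continuous $\phi$ on $\cS$, the variable $\phi(Y_n)$ is a function of $\iota_n$, with $Y_n$ as in the proof of Lemma~\ref{L.setting}. Hence
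\[
\|f_n-g\|_1\le2\|\phi(Y_n)-g\|_1\to2\|\phi-g\|_1 .
\]
Such $\phi$ are dense in $L^1(\mu)$, so $f_n\to g$ in $L^1$. Define
\[
g_n=f_n\,1\big(T_nf_n\ge\psi(f_n)+\eta/2\big).
\]
By \eqref{eq:cont}, the indicator tends to $1$ in measure on $\{g>0\}$, so $g_n\to g$ in $L^1$ as well. Moreover, $T_n(f_n-g_n)\le M\|f_n-g_n\|_1\to0$ uniformly. Thus, for large $n$,
\begin{equation}\label{eq:margin}
T_ng_n(i)\ge\psi(g_n(i))+\eta/4\qquad\text{whenever }g_n(i)>0 .
\end{equation}

Let $\delta=\eta/(4M)$, and explore $R^-(v)$ as follows. At the start, the set $U$ of discovered vertices is $\{v\}$ and $v$ is active. At each step, deactivate one active vertex $i$, reveal the arcs from $i$ to $V_n\setminus U$, and declare their heads discovered and active. Stop when no vertex is active or $|U|\ge\delta n$. Consider
\[
Q=\prod_{j\text{ active}}(1-g_n(j)).
\]
The step at $i$ multiplies $Q$ by a factor whose conditional mean is
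\[
\frac{1}{1-g_n(i)}\prod_{j\notin U}\big(1-p_{ij}g_n(j)\big).
\]
This is clearly at most $1$ if $g_n(i)=0$. Otherwise it is at most $\exp\{\psi(g_n(i))-T_ng_n(i)+M\delta\}$, which is at most $1$ by \eqref{eq:margin}. So $Q$ is a nonnegative supermartingale. It starts at $1-g_n(v)$, stops within $n$ steps, and ends at $1$ if $|R^-(v)|<\delta n$. Hence $\PP(|R^-(v)|<\delta n)\le1-g_n(v)$.
\end{proof}

\begin{lemma}\label{L.meet}
In the bounded case, let $\kappa$ be irreducible and not a.e.\ zero, and let $\delta>0$. Then, uniformly in $v,w\in V_n$, the event
\[
F=\{|R^-(v)|\ge\delta n,\ |R^+(w)|\ge\delta n,\ w\notin R^-(v)\}
\]
has probability $O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\kappa^{(\ell)}$ and $\kappa_n^{(\ell)}$ be the kernels of $T^\ell$ and $T_n^\ell$. We claim that $\sum_{\ell\ge1}\kappa^{(\ell)}>0$ a.e. Irreducibility, applied to the set $\{x:\kappa(x,\cdot)=0\text{ a.e.}\}$, shows that this set is null. For $x$ outside it, the set $A_x=\{y:\sum_\ell\kappa^{(\ell)}(x,y)>0\}$ has positive measure, and $\kappa=0$ a.e.\ on $A_x\times A_x^c$. So $\mu(A_x)=1$, as claimed.

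Choose $L$ and $c>0$ such that $\sum_{\ell\le L}\kappa^{(\ell)}\ge c$ outside a set of measure at most $\delta^2/2$. For a walk $\gamma$ in the complete digraph on $V_n$, let $p(\gamma)$ be the product of the $p_{ij}$ along it. If $|A|,|B|\ge\delta n$, the sum of $p(\gamma)$ over the walks from $A$ to $B$ of lengths $1,\dots,L$ equals
\[
n\iint_{A\times B}\sum_{\ell\le L}\kappa_n^{(\ell)}\ge n\big(c\delta^2/2-o(1)\big).
\]
The error is uniform in $A$ and $B$, since $\|\kappa_n^{(\ell)}-\kappa^{(\ell)}\|_1\le\ell M^{\ell-1}\|\kappa_n-\kappa\|_1$. Only $O(n^\ell)$ walks of length $\ell$ repeat a vertex, and together they contribute $O(1)$. Let $\Gamma$ be the set of paths of lengths $1,\dots,L$ in the complete digraph. For large $n$ we obtain
\begin{equation}\label{eq:paths}
\sum_{\gamma\in\Gamma\text{ from }A\text{ to }B}p(\gamma)\ge c\delta^2n/3\qquad\text{whenever }|A|,|B|\ge\delta n .
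\end{equation}

Let $N$ count the paths of $\Gamma$ that are present in $G_n$. Only pairs of paths sharing an arc contribute to its variance. The union of such a pair is weakly connected, so if it has $a$ arcs then it has at most $a+1$ vertices. Each of the boundedly many shapes of pairs thus contributes at most $n^{a+1}(M/n)^a$, and $\mathrm{Var}(N)=O(n)$.

Let $J(G)$ be the indicator that $w$ is reachable from $v$ in $G$. Conditioning on the presence of $\gamma$ amounts to adding $\gamma$ to $G_n$, and so
\[
\mathrm{Cov}(N,J(G_n))=\EE\sum_{\gamma\in\Gamma}p(\gamma)\big(J(G_n\cup\gamma)-J(G_n)\big).
\]
All the differences are nonnegative. On $F$, the difference equals $1$ for every $\gamma$ from $R^-(v)$ to $R^+(w)$. By \eqref{eq:paths} and Cauchy--Schwarz,
\[
(c\delta^2n/3)\,\PP(F)\le\mathrm{Cov}(N,J(G_n))\le\sqrt{\mathrm{Var}(N)}=O(\sqrt n).\qedhere
\]
\end{proof}

\subsection{Size of the largest strongly connected component}

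\begin{proof}[Proof of Theorem~\ref{T.main}]
\emph{Part (a).} The upper bound follows from Lemma~\ref{L.upper}. For the lower bound, consider first the bounded case, where we may assume that $\rho(\kappa)>0$. Take $\epsilon$, $\delta$ and $g_n^\pm$ as in Lemma~\ref{L.growth}, and let
\[
B=\{v:|R^+(v)|\ge\delta n,\ |R^-(v)|\ge\delta n\}.
\]
By Harris's inequality, $\EE|B|/n\ge\int g_n^+g_n^-\ge\rho(\kappa)-2\epsilon-o(1)$. Let $\Delta$ count the ordered pairs of vertices of $B$ that lie in different strongly connected components. Lemma~\ref{L.meet} gives $\EE\Delta=O(n^{3/2})$. Since $|B|^2\le|B|\,\cC_1(G_n)+\Delta$, we have $\cC_1(G_n)\ge|B|-\sqrt\Delta$. As $\epsilon$ is arbitrary,
\[
\liminf_n\EE[\cC_1(G_n)/n]\ge\rho(\kappa).
\]
Lemma~\ref{L.upper} also gives $\EE(\cC_1(G_n)/n-\rho(\kappa))_+\to0$. Together these show that $\cC_1(G_n)/n\to\rho(\kappa)$ in $L^1$.

In general, $G_n$ can be thinned to a digraph $G_n^M$ with arc probabilities $p_{ij}\wedge(M/n)$. This digraph falls under the bounded case, with the irreducible kernel $\kappa\wedge M$. Hence
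\begin{equation}\label{eq:GM}
\cC_1(G_n)/n\ge\cC_1(G_n^M)/n\xrightarrow{P}\rho(\kappa\wedge M),
\end{equation}
and the lower bound follows by letting $M\to\infty$.

If $\kappa\in L^2$, the function $g$ of Lemma~\ref{L.margin} satisfies $g\le\rho_-(\kappa\wedge M;\cdot)$ by \eqref{eq:compare}. The same argument applies to the other sign. So $\rho_*(\kappa)\ge\rho(\kappa)-2\epsilon$ for every $\epsilon$, which is \eqref{eq:trunc}.

\medskip
\emph{Part (b).} Suppose that $\rho(\kappa\wedge M)>0$. Lemma~\ref{L.margin}, applied to $\kappa\wedge M$ with a small $\epsilon$, gives a nonzero $g\ge0$ with $T^-_{\kappa\wedge M}g\ge(1+\eta)g$. The formula $r(T)=\lim_k\|T^k\|^{1/k}$ then yields $r(T^-_{\kappa\wedge M})\ge1+\eta$.

Conversely, suppose that $r=r(T^-_{\kappa\wedge M})>1$. The operator is Hilbert--Schmidt, so by the Krein--Rutman theorem it has an eigenfunction $f\ge0$ with eigenvalue $r$. This function is bounded, because $rf\le M\|f\|_1$. For small $t>0$ we have $rtf\ge\psi(tf)$, so $\rho_-(\kappa\wedge M;\cdot)\ge tf$ by \eqref{eq:compare}. Thus the zero set $A$ of $\rho_-(\kappa\wedge M;\cdot)$ has $\mu(A)<1$. The fixed point equation forces $\kappa=0$ a.e.\ on $A\times A^c$, so $\mu(A)=0$. In the same way $\rho_+(\kappa\wedge M;\cdot)>0$ a.e., and therefore $\rho(\kappa\wedge M)>0$.

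The remaining assertions hold because the spectral radius is nondecreasing in the kernel, by the same formula for $r(T)$.

\medskip
\emph{Part (c).} The convergence in \eqref{eq:GM} also holds under the unconditional probability $P$. So we can choose deterministic $M_n<n$, tending to infinity slowly enough that $\cC_1(G_n^{M_n})/n\xrightarrow{P}\rho_*(\kappa)$. The digraph $G_n^{M_n}$ is $G_n(\kappa(1+\varphi_n'))$ with
\[
1+\varphi_n'=(1+\varphi_n)\wedge(M_n/\kappa),\qquad M_n/0=\infty .
\]
By Markov's inequality, $\varphi_n'$ and $\varphi_n$ differ at $(X_\xi,X_{\xi'})$ with probability at most $1/n+E[np_{\xi\xi'}]/M_n\to0$. This gives Assumption~\ref{A}(c). Lemma~\ref{L.setting} shows that $n^{-1}\sum_{i,j}(p_{ij}\wedge (M_n/n))\xrightarrow{P}\iint\kappa$. The expectations converge too, by Fatou's lemma in one direction and comparison with $G_n$ in the other. This gives Assumption~\ref{A}(d).
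\end{proof}

\subsection{The counterexample and the rank-1 case}

\begin{proof}[Proof of Proposition~\ref{P.counter}]
Let $\mu$ give mass $\pi_x=c(1+|x|)^{-2}$ to $x\in\mathbb Z$, where $c<1$ is the normalizing constant. For $i\ge0$ put
\[
a_i=\Big(\frac{i+2}{i+1}\Big)^3\le8,\qquad b_i=\frac1{200(i+1)},
\]
so that $a_ib_i\le1/25$. Define
\[
\kappa(i,i+1)=\kappa(-i-1,-i)=\frac{a_i}{\sqrt{\pi_i\pi_{i+1}}},\qquad
\kappa(i+1,i)=\kappa(-i,-i-1)=\frac{b_i}{\sqrt{\pi_i\pi_{i+1}}},
\]
and let $\kappa=0$ elsewhere. This kernel is irreducible and integrable, and it is continuous because $\mathbb Z$ is discrete. Give the type $x\ne0$ to $n_x=\lfloor n\pi_x\rfloor$ vertices, and the type $0$ to the remaining $n_0$. Then $n_x/n\to\pi_x$ for each $x$, and $n_x\le2n\pi_x$ for all $x$ once $n$ is large. By dominated convergence, Assumption~\ref{A} holds. So does the additional limit $n^{-2}\sum_{i,j}\kappa(X_i,X_j)\to\iint\kappa$ required in \cite{CO}.

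\emph{Survival.} Let $g(i)=1/(i+2)$ for $i\ge0$, and $g=0$ otherwise. For $i\ge0$,
\[
T_\kappa^-g(i)\ge\Big(\frac{i+2}{i+1}\Big)^2\frac1{i+3}\ge\frac1{i+1}\ge\log\frac{i+2}{i+1}=\psi(g(i)).
\]
Hence $\rho_-(\kappa;0)\ge1/2$ by \eqref{eq:compare}. Since $\kappa(x,y)=\kappa(-y,-x)$, we also have $\rho_+(\kappa;0)\ge1/2$. Thus $\rho(\kappa)\ge\pi_0/4>0$.

\emph{Cycles.} The types along a rooted cycle form a closed nearest-neighbor walk $x_0,\dots,x_{2\ell}=x_0$ with $|x_0|\le\sqrt n$. There are at most $(2\sqrt n+1)4^\ell$ such walks, and each crosses every edge of $\mathbb Z$ equally often in the two directions. The expected number of rooted cycles with a given type sequence is therefore at most
\[
\prod_{t<2\ell}2\pi_{x_t}\kappa(x_t,x_{t+1})=4^\ell\prod_{t<2\ell}\sqrt{\pi_{x_t}\pi_{x_{t+1}}}\,\kappa(x_t,x_{t+1})\le(4/25)^\ell .
\]
It follows that $E[Z_n]\le(2\sqrt n+1)\sum_\ell(16/25)^\ell=O(\sqrt n)$.

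\emph{Spectral radius.} The isometry $f\mapsto\sqrt\pi f$ turns $T_\kappa^-$ into a matrix on $\ell^2(\mathbb Z)$. Its nonzero entries are the $a_i$, just above the diagonal, and the $b_i$, just below it. Fix $L\ge1$. Conjugation by a suitable diagonal matrix, bounded and with bounded inverse, replaces $(a_i,b_i)$ by $(1/2,2a_ib_i)$ for $i<L$ and leaves the other entries unchanged. All row and column sums are then at most $\max\{1/2+2/25,\ a_L+16b_{L-1}\}$. By Cauchy--Schwarz, the same number bounds the operator norm. It tends to $1$ as $L\to\infty$, so $r(T_\kappa^\pm)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.rank1}]
We may assume that $\kappa$ is not a.e.\ zero, so that $\kappa_-$ and $\kappa_+$ are integrable. The fixed point equation says that $\rho_-=1-e^{-c\kappa_-}$, where $c=\int\kappa_+\rho_-$ satisfies
\[
c=H(c),\qquad H(t)=\int\kappa_+(1-e^{-t\kappa_-})\,d\mu .
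\]
Suppose that $c>0$. Then $H$ is strictly concave, so $H(t)>t$ for $0<t<c$. Fix such a $t$ and let $g=1-e^{-t(\kappa_-\wedge M)}$. By monotone convergence, $\int(\kappa_+\wedge M)g\ge t$ for large $M$. Hence $T^-_{\kappa\wedge M^2}\,g\ge t(\kappa_-\wedge M)=\psi(g)$, and \eqref{eq:compare} gives $\rho_-(\kappa\wedge M^2;\cdot)\ge g$. Letting $M\to\infty$ and then $t\nearrow c$, we get $\rho_-(\kappa\wedge M;\cdot)\nearrow\rho_-$ a.e. This is trivially true when $c=0$ as well. The same holds for $\rho_+$, which proves \eqref{eq:trunc}.

If $\rho(\kappa)>0$, then $c>0$ and $\int\kappa_-\kappa_+\ge H(t)/t>1$. Conversely, if $\int\kappa_-\kappa_+>1$, then $\int(\kappa_-\wedge M)(\kappa_+\wedge M)>1$ for some $M$. This number is an eigenvalue of the operator with the bounded kernel $(\kappa_-(x)\wedge M)(\kappa_+(y)\wedge M)\le\kappa(x,y)$. So $\rho(\kappa)>0$ by Theorem~\ref{T.main}(b).
\end{proof}

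\end{document}
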